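\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\les}{\lesssim}
\newcommand{\ges}{\gtrsim}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\wh}{\widehat}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\bv}{\mathbf v}
\newcommand{\lin}{\mathrm{lin}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Zakharov System on the Half--plane]{A Short Proof of Local Well--posedness for the Zakharov System on the Half--plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

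\begin{abstract}
We give a short, self-contained proof of the theorem of Erdo\u{g}an and Tzirakis on local well--posedness of the Zakharov system on the half--plane with rough initial and Dirichlet data. One argument solves both linear problems. Both nonlinear estimates come from one weighted convolution inequality, whose proof needs no dyadic or angular decomposition. The method also gives their smoothing theorem, removes two of their conditions on the Sobolev indices, and shows that the solution is unique.
\end{abstract}

\maketitle

\section{Introduction}

Let $U=\{(x,y)\in\R^2:y>0\}$. We consider the Zakharov system on $U$ with Dirichlet data:
\begin{equation}\label{ZS}
\left\{
\begin{array}{ll}
iu_t+\Delta u=nu,\qquad n_{tt}-\Delta n=\Delta|u|^2, & t>0,\ (x,y)\in U,\\[2pt]
(u,n,n_t)|_{t=0}=(f,g,h),\qquad (u,n)|_{y=0}=(k,\ell). &
\end{array}
\right.
\end{equation}
The data satisfy
\begin{equation}\label{data}
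(f,g,h,k,\ell)\in H^{s_1}(U)\times H^{s_2}(U)\times H^{s_2-1}(U)\times\cH^{s_1}_S(0,\infty)\times\cH^{s_2}_W(0,\infty),
\end{equation}
where the boundary spaces are those of \cite{ET}, see \eqref{normH}. We call the data \emph{compatible} if $f|_{y=0}=k|_{t=0}$ when $s_1>\frac12$, and $g|_{y=0}=\ell|_{t=0}$ when $s_2>\frac12$.

On $\R^2$, the restricted norm method was applied to this system by Bourgain and Colliander \cite{BC} and by Ginibre, Tsutsumi and Velo \cite{GTV}. Bejenaru, Herr, Holmer and Tataru \cite{BHHT} reached $L^2\times H^{-1/2}\times H^{-3/2}$, using an angular Whitney decomposition and the nonlinear Loomis--Whitney inequality of \cite{BHT}. They also showed that the flow is not $C^2$ if $s_2<-\frac12$ or $2s_1<s_2+\frac12$. Further indices are covered in \cite{CW,San}. The half--line problem was solved in \cite{ETline}; for the Schr\"odinger equation alone on a half--space see \cite{RSZ,Aud,HM}.

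Erdo\u{g}an and Tzirakis \cite{ET} proved low regularity well--posedness of \eqref{ZS}. Their proof, the only one we know of, consists of seven linear and five nonlinear propositions, the latter resting on the dyadic estimates of \cite{BHHT}. Our aim is a simpler proof which uses no estimate from \cite{ET} or \cite{BHHT}.

Put $Q_T=(0,T)\times U$. With the Bourgain spaces $X^{s,b}$ of \eqref{normX}, let
\begin{align*}
Z^{s,b}_S(T)&=X^{s,b}_S(Q_T)\cap C_t\big([0,T];H^s(U)\big)\cap C_y\big([0,\infty);\cH^s_S(0,T)\big),\\
Z^{s,b}_W(T)&=X^{s,b}_W(Q_T)\cap C_t\big([0,T];H^s(U)\big)\cap C_y\big([0,\infty);\cH^s_W(0,T)\big)\\
&\qquad\cap C^1_t\big([0,T];H^{s-1}(U)\big).
\end{align*}

\begin{definition}\label{def:lwp}
The problem \eqref{ZS} is locally well--posed at regularity $(s_1,s_2)$ if, for every $b<\frac12$ close enough to $\frac12$ and every $R>0$, there is $T\in(0,1]$ such that:\\
i) for all compatible data \eqref{data} of norm at most $R$, exactly one pair $(u,n)\in Z^{s_1,b}_S(T)\times Z^{s_2,b}_W(T)$ takes these data and solves the equations in $\mathcal D'(Q_T)$;\\
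ii) the map from these data to $(u,n)\in Z^{s_1,b}_S(T)\times Z^{s_2,b}_W(T)$ is Lipschitz.
\end{definition}

The meaning of the product $nu$ is explained after Proposition~\ref{prop:bil}.

\begin{theorem}\label{thm:local}
Suppose that $s_1,s_2\neq\frac12$ and
$$
-\tfrac12<s_2<\tfrac32,\qquad \max\big(s_2,\tfrac{s_2}2+\tfrac14\big)<s_1<s_2+1 .
$$
Then \eqref{ZS} is locally well--posed at regularity $(s_1,s_2)$.
\end{theorem}

\begin{rmk}
This contains \cite[Theorem 1.2]{ET}. That theorem also assumes $s_1>\frac18$ and $s_1>2s_2-1$, and uniqueness is obtained there only after an extension of the data has been fixed. For $s_2<\frac12$, the datum $h$ in \cite{ET} is an element of $H^{s_2-1}(\R^2)$ supported in $U$. Restriction to $U$ maps such data boundedly into our space $H^{s_2-1}(U)$.
\end{rmk}

The same estimates give nonlinear smoothing. The following statement contains \cite[Theorem 1.4]{ET}, see Remark~\ref{rmk:KG}.

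\begin{theorem}\label{thm:smooth}
In the setting of Theorem~\ref{thm:local}, let $u_\lin$ and $n_\lin$ solve the linear Schr\"odinger and wave equations with the same data. If
$$
0\le\alpha<\min\big(\tfrac12,\ s_2+\tfrac12,\ 1+s_2-s_1\big),\qquad
0\le\beta<\min\big(2s_1-\tfrac12,\ s_1,\ \tfrac32\big)-s_2,
$$
then $u-u_\lin\in C([0,T];H^{s_1+\alpha}(U))$ and $n-n_\lin\in C([0,T];H^{s_2+\beta}(U))$.
\end{theorem}

We keep the scheme of \cite{CK,ETline,ET}: solve on the whole plane, correct the boundary value, and iterate in $X^{s,b}$ with $b<\frac12$. The use of $A_2$ weights for time cutoffs is also taken from \cite{ET}, and our Schr\"odinger forcing norm is modelled on their correction term. Two changes shorten the argument.

The first is to conjugate the linear equations by $e^t$. This is classical for hyperbolic boundary problems \cite{Kre}; see \cite{Aud} for the Schr\"odinger equation. Both symbols then have the form $\mu^2+\theta^2$, with $\theta$ dual to $y$, and never vanish. The Kato smoothing estimates and the $X^{s,b}$ bound for the boundary operator rest on the single integral \eqref{key}. The standard order reducing operators \cite{Esk} let us treat the boundary operator at $s=0$ only.

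The second is Proposition~\ref{prop:tri}, which replaces the dyadic analysis. Its main step applies the Cauchy--Schwarz inequality first in a fiber and then in the base, as Koch and Steinerberger \cite{KS} do for transversal surfaces. When the base variable is a Schr\"odinger frequency, what remains is an elementary one--dimensional integral, and transversality is not needed. The proof works equally well with the plane $\tau=0$ in place of the cone. That case controls the boundary trace of $n$ for $s_2<0$ and removes the condition $s_1>\frac18$. The condition $s_1>2s_2-1$ does not arise because we keep the wave equation in second order form.

Besides elementary Fourier analysis and the Paley--Wiener theorem, we use three classical facts:
\begin{itemize}
\item the Strichartz embedding $X^{0,\gamma}_S\subset L^4(\R^3)$ for $\gamma>\frac12$ \cite[Section 2.6]{Tao};
\item the Hilbert transform is bounded on $L^2(\R,\omega)$, with norm controlled by the $A_2$ constant $\sup_I|I|^{-2}\int_I\omega\int_I\omega^{-1}$ \cite{HMW};
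\item multiplication by $\chi_U$ is bounded on $H^r(\R^2)$ for $|r|<\frac12$ \cite[Chapter 1]{LM}.
\end{itemize}

Section 2 sets up the spaces and the linear solution formula. Sections 3 and 4 contain the linear and the nonlinear estimates, and Section 5 deduces the two theorems. Two elementary lemmas are proved in the Appendix.

\subsection{Notation}
The variables dual to $(t,x,y)$ are $(\tau,\eta,\theta)$, and $\xi=(\eta,\theta)$. A hat denotes the Fourier transform in all variables of a function, with kernel $e^{-i(t\tau+x\eta+y\theta)}$. We write $\la a\ra=(1+|a|^2)^{1/2}$, $a_+=\max(a,0)$, and $\chi_A$ for the indicator of $A$. We fix $\psi\in C_c^\infty(\R_t)$ with $\psi=1$ on $[-2,2]$.

For every real $s$, the spaces $H^s(U)$, $X^{s,b}(Q_T)$ and $\cH^s(I)$ consist of the restrictions to $U$, $Q_T$ and $I\times\R_x$ of the corresponding global spaces, with the quotient norms. The symbols $C_t$ and $C_y$ denote bounded continuous functions.

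\section{Notion of a solution}

We treat the Schr\"odinger case (S) and the wave case (W) together, and omit the subscripts $S,W$ in statements that hold for both. Set
$$
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|c|c|c|c|c}
 & \cL & d & M & \Lambda & \mu^2\\ \hline
\text{(S)} & -i\partial_t-\Delta & 0 & \la\tau+|\xi|^2\ra & \la\eta\ra+|\tau|^{1/2} & \eta^2+\tau-i\\
\text{(W)} & \partial_t^2-\Delta & 1 & \la|\tau|-|\xi|\ra & \la\eta\ra+|\tau| & \eta^2+(1+i\tau)^2
\end{array}
$$
The operator $P(D)=e^{-t}\cL e^t$ has symbol $P=\mu^2+\theta^2$. For complex $\tau$ with $\operatorname{Im}\tau<1$ we have $\mu^2\notin(-\infty,0]$. Thus the root $\mu$ with $\operatorname{Re}\mu>0$ is holomorphic there. In case (W), $P=(1+i(\tau-|\xi|))(1+i(\tau+|\xi|))$. For real $\tau$ one reads off, in both cases,
\begin{equation}\label{symb}
|P|\sim M(\Lambda+|\theta|)^d,\quad |\mu|\ge1,\quad \Lambda\sim\la\eta\ra+|\mu|,\quad \Lambda^{2-d}\les\la\xi\ra^{2-d}+M.
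\end{equation}

The Bourgain norms and the norms for the forcing terms are
\begin{equation}\label{normX}
\|v\|_{X^{s,b}}=\|\la\xi\ra^sM^b\wh v\|_{L^2},\qquad \|F\|_{Y^{s,b}}=\|w\wh F\|_{L^2},
\end{equation}
where
\begin{equation}\label{w}
w_S=\la\xi\ra^s\Big(1+\frac{\Lambda}{\la\xi\ra}\Big)^{(s-\frac12)_+}M^{-b},\qquad
w_W=\la\xi\ra^{s-1}\min(M,\la\tau\ra)^{-b}.
\end{equation}
For $b\ge0$, the space $X^{s,b}_W$ is the sum of the two half--wave spaces, as in \cite{ET}. The boundary norms of \cite{ET} are, up to equivalence,
\begin{equation}\label{normH}
\|k\|_{\cH^s}^2=\int\lambda^{\frac12}\Lambda^{2s-\frac d2}|\wh k|^2\,d\tau d\eta,
\qquad \lambda_S=|\tau+\eta^2|,\quad \lambda_W=\big||\tau|-\la\eta\ra\big|.
\end{equation}
It is more convenient to work with
$$
\|k\|_{B^s}^2=\int\nu\Lambda^{2s}|\wh k|^2\,d\tau d\eta,\qquad \nu=|\mu|\Lambda^{-d}.
$$
Taking $\theta=0$ in \eqref{symb} gives $|\mu|^2\sim\la\lambda\ra\Lambda^d$. Hence
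\begin{equation}\label{Bweight}
\nu\Lambda^{2s}\sim\la\lambda\ra^{\frac12}\Lambda^{2s-\frac d2}\sim\max(1,\lambda)^{\frac12}\max\big(\la\eta\ra^{2-d},\lambda\big)^{a},
\end{equation}
with $a_S=s$ and $a_W=2s-\frac12$. By the first lemma, $B^s$ and $\cH^s$ agree on bounded time intervals, and the compatibility conditions make sense.

\begin{lemma}\label{lem:smoothcut}
Multiplication by a Schwartz function of $t$ is bounded on $X^{s,b}$, $Y^{s,b}$ and $B^s$, and from $\cH^s$ to $B^s$. Moreover $B^s\subset\cH^s$, and $B^s\subset C_tL^2_x$ if $s>\frac12$.
\end{lemma}

\begin{proof}
Each of the first three norms has the form $\|\rho\,\wh v\|_{L^2}$ with $\rho(\tau+\tau',\cdot)\les\la\tau'\ra^C\rho(\tau,\cdot)$. Therefore
$$
\rho\,|\wh{\phi v}|\les\big(\la\tau\ra^C|\wh\phi|\big)*_\tau\big(\rho\,|\wh v|\big),
$$
and Young's inequality applies. Now let $\rho^2=\nu\Lambda^{2s}$ and $k\in\cH^s$. Then $\chi_{\lambda\ge1}\rho\wh k\in L^2$. Also $\chi_{\lambda<1}\rho\wh k\in L^2_\eta L^1_\tau$, since $\int_{\lambda<1}\lambda^{-1/2}d\tau\les1$. So Young's inequality applies again. The inclusion $B^s\subset\cH^s$ is clear from \eqref{Bweight}. If $s>\frac12$, then $a>\frac12$ and $\int\rho^{-2}d\tau\les1$, so that $\|\wh k\|_{L^2_\eta L^1_\tau}\les\|k\|_{B^s}$.
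\end{proof}

\begin{lemma}\label{lem:sharpcut}
i) If $\frac14<b'<b<\frac12$, there is $\epsilon>0$ such that, for $0<T\le1$,
$$\|\chi_{[0,T]}(t)v\|_{X^{s,b'}}\les T^\epsilon\|v\|_{X^{s,b}}.$$
ii) We have $\|\chi_{t>0}k\|_{B^s}\les\|k\|_{B^s}$ if $d-\frac32<s<\frac12$, and also if $\frac12<s<\frac52-d$ and $k|_{t=0}=0$.
\end{lemma}

\begin{proof}
i) Lemma~\ref{lem:A2}, applied for each $\xi$, shows that $\chi_{[0,T]}$ is uniformly bounded on $X^{s,b}$. Since $\|M^{-b}\|_{L^4_\tau}\les1$, the H\"older and Hausdorff--Young inequalities give $\|\chi_{[0,T]}v\|_{X^{s,0}}\les T^{1/4}\|v\|_{X^{s,b}}$. Interpolate these two bounds.

ii) The first range corresponds to $|a+\frac12|<1$, so Lemma~\ref{lem:A2} applies to \eqref{Bweight} uniformly in $\eta$. In the second range put $j=2-d$. Then $s-j$ lies in the first range and
$$
\|k\|_{B^s}\sim\|\la D_x\ra^jk\|_{B^{s-j}}+\|\partial_tk\|_{B^{s-j}}.
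$$
The identity $\partial_t(\chi_{t>0}k)=\chi_{t>0}\partial_tk+\delta(t)\otimes k|_{t=0}$ extends by density from Schwartz functions to $B^s$. Its last term vanishes by assumption, and the claim follows.
\end{proof}

Consider now the linear problem
\begin{equation}\label{lin}
\cL v=F\ \text{ in }Q_T,\qquad v|_{t=0}=f,\qquad v_t|_{t=0}=h,\qquad v|_{y=0}=k,
\end{equation}
where $0<T\le1$ and $F$ is given on $\R^3$ and supported in $0\le t\le1$. In case (S) everything involving $h$ is omitted. Define the boundary operator by
$$
(\cK q)(\cdot,\cdot,y)=\mathcal F_{t,x}^{-1}\big(e^{-\mu y}\,\wh q\,\big),\qquad y\ge0 .
$$
Then $P(D)\cK q=0$ for $y>0$, and $\cK q|_{y=0}=q$. Both $\cK$ and $P(D)^{-1}$ preserve the property of vanishing for $t<0$. For $\cK$ this follows from the Paley--Wiener theorem, as $e^{-\mu y}$ is bounded and holomorphic in $\operatorname{Im}\tau<1$. For $P(D)^{-1}$ it holds because $1/P$ is the Fourier transform in $t$ of
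\begin{equation}\label{kernel}
i\chi_{t>0}\,e^{-t}e^{-it|\xi|^2}\quad\text{(S)},\qquad\qquad \chi_{t>0}\,e^{-t}\,\frac{\sin(t|\xi|)}{|\xi|}\quad\text{(W)}.
\end{equation}

Extend $f,h,k$ to $\R^2$ with comparable norms. Let $v_0$ be $\psi(t)$ times the free solution on $\R^2$ with the extended initial data. Our solution formula for \eqref{lin} is
\begin{equation}\label{formula}
\begin{gathered}
v=v_0+e^t(v_1+\cK q),\\
v_1=P(D)^{-1}(e^{-t}F),\qquad q=\chi_{t>0}\,e^{-t}\big(\psi k-v_0|_{y=0}\big)-v_1|_{y=0}.
\end{gathered}
\end{equation}

\section{A priori linear estimates}

In this section $0\le b<\frac12$. The basic estimate is
\begin{equation}\label{key}
\int_\R M^{2b-2}\,d\theta\les\nu^{-1}.
\end{equation}
To prove it, write $|P|=|\mu+i\theta|\,|\mu-i\theta|$. The larger factor is $\ges|\mu|+|\theta|$, and the smaller is at least $\big||\theta|-|\operatorname{Im}\mu|\big|$. Since $|\mu|\les\Lambda$, we have $(|\mu|+|\theta|)(\Lambda+|\theta|)^{-d}\ges\nu$. So \eqref{symb} gives $M\ges1+\nu\big||\theta|-|\operatorname{Im}\mu|\big|$, and \eqref{key} follows.

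The first proposition covers both the free term $v_0$ and the Duhamel term $v_1$. We will use it in the range
\begin{equation}\label{range}
0\le s<\tfrac52\quad\text{(S)},\qquad\qquad -\tfrac12<s<\tfrac32\quad\text{(W)}.
\end{equation}

\begin{prop}\label{prop:kato} (Kato smoothing) For $s$ as in \eqref{range},
$$\|v\|_{C_yB^s}\les\|P(D)v\|_{Y^{s,b}}.$$
\end{prop}

\begin{proof}
By the Cauchy--Schwarz inequality in $\theta$ and dominated convergence, we need only show that
$$
\int_\R|Pw|^{-2}\,d\theta\les\nu^{-1}\Lambda^{-2s}.
$$
Since $|Pw|\ges\la\xi\ra^sM^{1-b}$, the region $\la\xi\ra\sim\Lambda$ is handled by \eqref{key}. If $\la\xi\ra\gg\Lambda$, then $\la\xi\ra\sim|\theta|\gg|\mu|$ and $|P|\sim\theta^2$. If $\la\xi\ra\ll\Lambda$, then $\Lambda\sim|\mu|\gg|\theta|$ and $|P|\sim\Lambda^2$. Using $M=|P|$ in case (S) and $\la\tau\ra\le\Lambda$ in case (W), we obtain these lower bounds for $|Pw|$:
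$$
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c}
 & \la\xi\ra\gg\Lambda & \la\xi\ra\ll\Lambda\\ \hline
\text{(S)} & |\theta|^{s+2-2b} & \la\theta\ra^{\frac12}\Lambda^{s+\frac32-2b}\\
\text{(W)} & |\theta|^{s+1}\Lambda^{-b} & \la\theta\ra^{\frac12}\Lambda^{s+\frac12-b}
\end{array}
$$
The last entry uses $s<\frac32$. The two regions therefore contribute
$$
\les\Lambda^{-2s-3+4b}\log(1+\Lambda)\quad\text{(S)},\qquad \les\Lambda^{-2s-1+2b}\log(1+\Lambda)\quad\text{(W)},
$$
where $s>-\frac12$ ensures convergence in case (W). As $b<\frac12$, both bounds are $\les\Lambda^{d-1-2s}\les\nu^{-1}\Lambda^{-2s}$.
\end{proof}

\begin{prop}\label{prop:bdry} (The boundary operator) For every $s\in\R$, the operator $\cK$ is bounded from $B^s$ to
$$X^{s,b}(\R\times U)\cap C_t(\R;H^s(U))\cap C_y([0,\infty);B^s).$$
In case (W) it is also bounded from $B^s$ to $C^1_t(\R;H^{s-1}(U))$.
\end{prop}

\begin{proof}
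The bound in $C_yB^s$ holds because $|e^{-\mu y}|\le1$. The last assertion follows from the first, since in case (W) the operator $\partial_t$ maps $B^s$ to $B^{s-1}$ and commutes with $\cK$.

We reduce the two remaining bounds to $s=0$. Let $J^s$ be the multiplier with symbol $(\la\eta\ra-i\theta)^s$, whose modulus is $\la\xi\ra^s$. For fixed $\eta$ we have $J=\la\eta\ra-\partial_y$ and
$$
J^{-r}\phi(y)=\frac1{\Gamma(r)}\int_0^\infty z^{r-1}e^{-\la\eta\ra z}\phi(y+z)\,dz,\qquad r>0.
$$
So for every real $s$, the operator $J^s$ commutes with restriction to $y>0$, and there it multiplies $e^{-\mu y}$ by $(\la\eta\ra+\mu)^s$. Thus $\cK q=J^{-s}\cK q_s$, where $\wh{q_s}=(\la\eta\ra+\mu)^s\wh q$. Since $|\la\eta\ra+\mu|\sim\Lambda$, we have $\|q_s\|_{B^0}\sim\|q\|_{B^s}$.

Let $s=0$. The even extension of $\cK q$ in $y$ has Fourier transform $2\mu\wh q/P$. By \eqref{symb} and \eqref{key},
$$
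\int M^{2b}\frac{|\mu|^2}{|P|^2}\,d\theta\les\nu^2\int M^{2b-2}d\theta\les\nu,
$$
which is the $X^{0,b}$ bound.

For the $C_tL^2$ bound we use the odd extension $v$, for which $\wh v=-2i\theta\,\wh q/P$. Time translations form a strongly continuous group of isometries of $B^0$. Hence it suffices to prove $\|v(0)\|_{L^2}\les\|q\|_{B^0}$ for Schwartz $q$. Put $q_-=\chi_{t<0}e^tq$. On $t<0$, $e^t$ agrees with a Schwartz function, so $\|q_-\|_{B^0}\les\|q\|_{B^0}$ by Lemmas~\ref{lem:smoothcut} and \ref{lem:sharpcut}. By \eqref{kernel},
$$
|\mathcal F_{x,y}v(0,\xi)|\les\frac{|\theta|}{|\xi|^d}\sum_\tau|\wh{q_-}(\tau,\eta)|,
$$
where $\tau=-|\xi|^2$ in case (S) and $\tau=\pm|\xi|$ in case (W). On these surfaces $\Lambda\sim\la\xi\ra$ and $\operatorname{Re}(\mu^2)=d-\theta^2$, so $\la\theta\ra\les|\mu|$. Therefore
$$
\Big|\frac{\partial\tau}{\partial\theta}\Big|\sim\frac{|\theta|}{|\xi|^d}\le\frac{\la\theta\ra}{\la\xi\ra^d}\les\nu .
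$$
Changing variables from $\theta$ to $\tau$ on $\pm\theta>0$ gives $\|v(0)\|_{L^2}\les\|q_-\|_{B^0}$.
\end{proof}

\begin{prop}\label{prop:lin} (The linear problem) Let $s$ be as in \eqref{range}, let $0\le b'<\frac12$, and let $F\in Y^{s,b'}$ be supported in $0\le t\le1$. Assume that $f|_{y=0}=k|_{t=0}$ if $s>\frac12$, and that $f,h,k$ vanish if $s=\frac12$. Then \eqref{lin} has a unique solution in $Z^{s,b}(T)$, and uniformly in $T\le1$,
$$
\|v\|_{Z^{s,b}(T)}\les\|f\|_{H^s(U)}+\|h\|_{H^{s-1}(U)}+\|k\|_{\cH^s(0,\infty)}+\|F\|_{Y^{s,b'}}.
$$
\end{prop}

\begin{proof}
\emph{Existence.} We check \eqref{formula}. Let $w$ be the weight of $Y^{s,b'}$. By \eqref{symb},
\begin{equation}\label{Pw}
\la\xi\ra^{s-d}(\Lambda+|\theta|)^dM^{1-b'}\les|Pw|\les\la\xi\ra^sM^2.
\end{equation}
The smoothly truncated free solution $v_0$ lies in $X^{s,2}$, so $P(D)v_0\in Y^{s,b'}$. The same is true of $P(D)v_1=e^{-t}\psi F$. By Proposition~\ref{prop:kato}, $v_0,v_1\in C_yB^s$. By \eqref{Pw}, both lie in $X^{s,1-b'}\subset X^{s,b}\cap C_tH^s$. In case (W) their time derivatives lie in $X^{s-1,1-b'}\subset C_tH^{s-1}$.

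If $s>\frac12$, the value of $v_0|_{y=0}$ at $t=0$ is $f|_{y=0}$, by density of Schwartz data. Hence Lemmas~\ref{lem:smoothcut} and \ref{lem:sharpcut} give $q\in B^s$; when $s=\frac12$ the term with $\chi_{t>0}$ is absent. Proposition~\ref{prop:bdry} and Lemma~\ref{lem:smoothcut} now give $v\in Z^{s,b}(T)$ with the stated bound. The equation and the boundary condition hold by construction. Finally, $v_1$, $q$ and $\cK q$ vanish for $t<0$. By continuity in time, $v_1+\cK q$ has zero Cauchy data, so $v$ has the Cauchy data of $v_0$.

\emph{Uniqueness.} Let $v\in Z^{s,b}(T)$ solve \eqref{lin} with $F,f,h,k$ all zero, and put $r=\min(s,0)>-\frac12$. The odd extension $\tilde v$ of $v$ lies in $C([0,T];H^r(\R^2))$. For $\phi\in C_c^\infty((0,T)\times\R)$, the pairing $v_\phi(y)=\int v\phi\,dtdx$ is continuous on $[0,\infty)$ and vanishes at $0$. For $y>0$ it satisfies $v_\phi''=v_{A\phi}$, where $A$ is the transpose of the tangential operator $\cL+\partial_y^2$. So the odd extension of $v_\phi$ is $C^1$ and satisfies the same equation on $\R$. This says that $\cL\tilde v=0$ on $(0,T)\times\R^2$.

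Since $\tilde v(0)=0$, we are done in case (S). In case (W), $\tilde v=|D|^{-1}\sin(t|D|)\tilde h$, where $\tilde h=\tilde v_t(0)$ is odd and supported on $y=0$. As $\tilde v\in L^2([0,T];H^r)$, we have $\tilde h\in H^{r-1}$. Pairing $\tilde h$ with a test function of $x$ gives a finite combination of $\delta'(y),\delta'''(y),\dots$ which lies in $H^{r-1}(\R)$. It vanishes because $r-1>-\frac32$. Hence $\tilde h=0$.
\end{proof}

\section{Nonlinear Estimates}

\begin{prop}\label{prop:bil}
Let $s_1\ge0$, and suppose that
$$
0\le\sigma_1<\min\big(s_1+\tfrac12,\ s_1+s_2+\tfrac12,\ s_2+1,\ \tfrac52\big),\qquad
-\tfrac12<\sigma_2<\min\big(2s_1-\tfrac12,\ s_1\big).
$$
Then for all $b<\frac12$ close enough to $\frac12$,
\begin{align}
\|nu\|_{Y_S^{\sigma_1,b}}&\les\|n\|_{X_W^{s_2,b}}\|u\|_{X_S^{s_1,b}},\label{bilS}\\
\|\Delta(u\overline{u'})\|_{Y_W^{\sigma_2,b}}&\les\|u\|_{X_S^{s_1,b}}\|u'\|_{X_S^{s_1,b}}.\label{bilW}
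\end{align}
\end{prop}

The product $u\overline{u'}$ is an $L^1$ function, while $nu$ is defined by continuous extension from Schwartz functions. By \eqref{bilS}, $nu=\lim_j(n*\varphi_j)(u*\varphi_j)$ for standard compactly supported mollifiers $\varphi_j$. So the restriction of $nu$ to an open set depends only on the restrictions of $n$ and $u$. This defines $nu$ on $Q_T$ in Definition~\ref{def:lwp}.

Both estimates follow from one convolution inequality. Let $\zeta_j=(\tau_j,\xi_j)\in\R\times\R^2$, with $\zeta_0=\zeta_1-\zeta_2$. Call a weight $m(\zeta_1,\zeta_2)\ge0$ \emph{admissible} if, for all $F_j\ge0$,
$$
\int m\,F_0(\zeta_0)F_1(\zeta_1)F_2(\zeta_2)\,d\zeta_1d\zeta_2\les\|F_0\|_{L^2}\|F_1\|_{L^2}\|F_2\|_{L^2}.
$$
Fix $c\in\{-1,0,1\}$ and put
$$
L_0=\la\tau_0-c|\xi_0|\ra,\qquad L_j=\la\tau_j+|\xi_j|^2\ra\quad(j=1,2),\qquad L=\max(L_0,L_1,L_2),
$$
$$
N_j=\la\xi_j\ra,\qquad N=\max(N_0,N_1,N_2),\qquad G=N_0\la\xi_1+\xi_2\ra+L+\frac{L^2}{N^2}.
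$$

\begin{prop}\label{prop:tri}
If $\delta>0$ and $b>\frac12-\frac\delta3$, then $G^{\frac12-\delta}(L_0L_1L_2)^{-b}$ is admissible.
\end{prop}

\begin{proof}
Put $\gamma=b+\frac\delta3>\frac12$. Since $L_j\le G$, it suffices to treat $G^{\frac12}(L_0L_1L_2)^{-\gamma}$. Let $\Omega(\xi,\xi')=|\xi|+|\det(\xi,\xi')|$.

\smallskip
\emph{Step 1. The weight $\Omega(\xi_0,\xi_2)^{\frac12}(L_0L_1L_2)^{-\gamma}$ is admissible.}
For $j=1,2$ substitute $\tau_j=\rho_j-|\xi_j|^2$ and put $f_j(\xi)=F_j(\rho_j-|\xi|^2,\xi)$. Since $\int\la\rho_j\ra^{-\gamma}\|f_j\|_{L^2}\,d\rho_j\les\|F_j\|_{L^2}$, we may fix $\rho_1$ and $\rho_2$. With $\rho=\rho_1-\rho_2$ we then have
$$
\tau_0=\rho-|\xi_0|^2-2\xi_0\cdot\xi_2,\qquad L_0=\la\Phi(\xi_1,\xi_2)\ra,
$$
where $\Phi(\xi_1,\xi_2)=\rho-|\xi_1|^2+|\xi_2|^2-c|\xi_1-\xi_2|$. Apply the Cauchy--Schwarz inequality in $\xi_1$, separating $f_1\la\Phi\ra^{-\gamma}$ from $\Omega^{1/2}F_0$, and then apply it in $\xi_2$. The square of the integral over $(\xi_1,\xi_2)$ is at most
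\begin{equation}\label{CS}
\|f_2\|_{L^2}^2\int\Big(\int\frac{f_1(\xi_1)^2\,d\xi_1}{\la\Phi(\xi_1,\xi_2)\ra^{2\gamma}}\Big)
\Big(\int\Omega(\xi,\xi_2)\,F_0(\rho-|\xi|^2-2\xi\cdot\xi_2,\xi)^2\,d\xi\Big)d\xi_2 .
\end{equation}
Here $\xi_1$ and $\xi$ are independent variables. Fix them, and integrate first in $\xi_2=ze+re^\perp$, where $e=\xi/|\xi|$. Then $\Omega=|\xi|(1+|r|)$, the factor $F_0$ does not depend on $r$, and $\Phi-r^2$ is $1$--Lipschitz in $r$. By Lemma~\ref{lem:calc},
$$
\int\frac{1+|r|}{\la\Phi\ra^{2\gamma}}\,dr\les1,\qquad\text{while}\qquad
\int|\xi|\,F_0(\rho-|\xi|^2-2|\xi|z,\xi)^2\,dz=\frac12\int F_0(\tau,\xi)^2\,d\tau .
$$
So \eqref{CS} is $\les\|f_2\|_{L^2}^2\|f_1\|_{L^2}^2\|F_0\|_{L^2}^2$, as required.

\smallskip
\emph{Step 2. The following weights are admissible:}
\begin{equation}\label{easy}
(L_iL_j)^{-\gamma}\ \ (i\ne j),\qquad \chi_{|\xi_0|\le1}N^{\frac12}(L_0L_2)^{-\gamma},\qquad N^{-2\gamma}L_j^{-\gamma}.
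\end{equation}
These are standard bounds, compare \cite[Section 4]{BHHT}. For $(L_1L_2)^{-\gamma}$, use Plancherel's theorem and $X_S^{0,\gamma}\subset L^4$. The last weight is at most $N_j^{-2\gamma}L_j^{-\gamma}\in L^2(d\zeta_j)$, so Young's inequality applies.

For the others, recall that $m$ is admissible if $\sup_{\zeta_1}\int m^2d\zeta_2<\infty$, by the Cauchy--Schwarz inequality. Integrating in $\tau_2$, and then using polar coordinates $\xi_2=re$ and Lemma~\ref{lem:calc}, we get
$$
\int(L_0L_2)^{-2\gamma}d\zeta_2\les\int_{S^1}\int_0^\infty\frac{r\,dr\,de}{\la r^2+\tau_1-c|\xi_1-re|\ra^{2\gamma}}\les\int_{S^1}de .
$$
This handles $(L_0L_2)^{-\gamma}$, and $(L_0L_1)^{-\gamma}$ is symmetric. If $|\xi_0|\le1$, then $N\sim N_1$ and $e$ is confined to an arc of length $\les1/N_1$. This handles the second weight.

\smallskip
\emph{Step 3.} We have the identities $\det(\xi_0,\xi_1+\xi_2)=2\det(\xi_0,\xi_2)$ and
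\begin{equation}\label{res}
(\tau_1+|\xi_1|^2)-(\tau_2+|\xi_2|^2)-(\tau_0-c|\xi_0|)=\xi_0\cdot(\xi_1+\xi_2)+c|\xi_0| .
\end{equation}
Together they give $|\xi_0|\la\xi_1+\xi_2\ra\les\Omega(\xi_0,\xi_2)+L$. Hence
$$
G\les\Omega(\xi_0,\xi_2)+L+\chi_{|\xi_0|\le1}N+\chi_{L\gg N^2}\frac{L^2}{N^2}.
$$
The first term is covered by Step 1, and the next two by the first two weights in \eqref{easy}. If $L\gg N^2$, then by \eqref{res} two of the $L_j$ are comparable to $L$. Therefore
$$
\frac LN(L_0L_1L_2)^{-\gamma}\les\frac{L^{1-2\gamma}}N\sum_jL_j^{-\gamma}\le N^{-2\gamma}\sum_jL_j^{-\gamma},
$$
and the third weight in \eqref{easy} covers the last term.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bil}]
Let $K=N$ if $\frac14\le N_1/N_2\le4$, and $K=N^2$ otherwise. In the first case $N_1\sim N_2\sim N$. In the second case $N_0\sim\la\xi_1+\xi_2\ra\sim\max(N_1,N_2)\sim N$. Since always $N\les N_0+\la\xi_1+\xi_2\ra$, in both cases
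$$
G\ges KE^2,\qquad\text{where } E=\max(1,L/N^2).
$$
For small $\delta>0$ the hypotheses give
\begin{equation}\label{powers}
N^{\sigma_1}\les K^{\frac12-\delta}N_0^{s_2}N_2^{s_1},\qquad N^{\sigma_2+1}\les K^{\frac12-\delta}N_1^{s_1}N_2^{s_1}.
\end{equation}
Indeed, in the first case the right sides are $\ges N^{\frac12-\delta+s_1+\min(s_2,0)}$ and $\ges N^{\frac12-\delta+2s_1}$. In the second they are $\ges N^{1-2\delta+s_2}$ and $\ges N^{1-2\delta+s_1}$. We also take $\delta$ so small that $p:=(\sigma_1-\frac12)_+\le2-4\delta$, and we let $\frac12-\frac\delta3<b<\frac12$.

Let $w_S$ and $w_W$ be the weights \eqref{w} with $s=\sigma_1$ and $s=\sigma_2$. By \eqref{symb}, $\Lambda_S(\zeta_1)\les NE^{1/2}$. Since $0\le p\le\sigma_1$, for each choice of $c$ we get
$$
L_1^b\,w_S(\zeta_1)=N_1^{\sigma_1-p}\big(N_1+\Lambda_S(\zeta_1)\big)^p\les N^{\sigma_1}E^{1-2\delta}\les G^{\frac12-\delta}N_0^{s_2}N_2^{s_1}.
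$$
Now $M_W(\zeta_0)$ is the minimum of $L_0$ over $c=\pm1$, and $\min(M_W(\zeta_0),\la\tau_0\ra)$ is its minimum over $c\in\{-1,0,1\}$. By the last display and the second bound in \eqref{powers},
$$
\frac{w_S(\zeta_1)}{N_0^{s_2}M_W(\zeta_0)^b\,N_2^{s_1}L_2^b}+\frac{|\xi_0|^2\,w_W(\zeta_0)}{N_1^{s_1}L_1^b\,N_2^{s_1}L_2^b}
\les\sum_{c\in\{-1,0,1\}}\frac{G^{\frac12-\delta}}{(L_0L_1L_2)^b}.
$$
By Proposition~\ref{prop:tri}, both weights on the left are admissible. By duality these two statements are \eqref{bilS} and \eqref{bilW}.
\end{proof}

\section{Local well--posedness and smoothing}

Let $s_1,s_2$ be as in Theorem~\ref{thm:local} and $\alpha,\beta$ as in Theorem~\ref{thm:smooth}; the choice $\alpha=\beta=0$ is allowed. Then $\sigma_1=s_1+\alpha$ and $\sigma_2=s_2+\beta$ satisfy \eqref{range} and the hypotheses of Proposition~\ref{prop:bil}. Take $b'<b<\frac12$ close to $\frac12$, and write $Z_T=Z_S^{s_1,b}(T)\times Z_W^{s_2,b}(T)$.

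For $\bv=(u,n)$ and $\bv'=(u',n')$ in $Z_T$, let $\cN(\bv,\bv')$ be the pair of solutions of \eqref{lin} with zero data and with forcing terms $-nu'$ in case (S) and $\Delta(u\overline{u'})$ in case (W). To construct it, extend each factor to $X^{s_j,b}$ with comparable norm and multiply it by $\chi_{[0,T]}$. The resulting forcing terms are supported in $0\le t\le T$, and on $Q_T$ they do not depend on the extensions. Lemma~\ref{lem:sharpcut}, Proposition~\ref{prop:bil} with exponent $b'$, and Proposition~\ref{prop:lin} show that $\cN$ is well defined and real bilinear, and that
\begin{equation}\label{contr}
\|\cN(\bv,\bv')\|_{Z_S^{\sigma_1,b}(T)\times Z_W^{\sigma_2,b}(T)}\le C_1T^\epsilon\|\bv\|_{Z_T}\|\bv'\|_{Z_T}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Take $\alpha=\beta=0$. By Proposition~\ref{prop:lin}, $\bv_\lin=(u_\lin,n_\lin)$ is a bounded linear function of the compatible data, so $\|\bv_\lin\|_{Z_T}\le C_0R$. By the uniqueness part of that proposition, $\bv\in Z_T$ solves \eqref{ZS} if and only if
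\begin{equation}\label{fix}
\bv=\bv_\lin+\cN(\bv,\bv).
\end{equation}
Choose $T\le1$ with $8C_0C_1RT^\epsilon\le1$. By \eqref{contr}, the right side of \eqref{fix} maps the closed ball of radius $2C_0R$ in $Z_T$ to itself, with Lipschitz constant at most $\frac12$. This gives a solution. The solutions so obtained from two sets of data satisfy $\|\bv-\bv'\|_{Z_T}\le2\|\bv_\lin-\bv_\lin'\|_{Z_T}$, which is the Lipschitz dependence.

Any two solutions in $Z_T$ with the same data satisfy
$$\bv-\bv'=\cN(\bv-\bv',\bv)+\cN(\bv',\bv-\bv').$$
By \eqref{contr} they agree on $[0,T']$ as soon as $C_1(T')^\epsilon(\|\bv\|_{Z_T}+\|\bv'\|_{Z_T})<1$. In particular their Cauchy data agree at time $T'$. Repeating the argument with the same step gives $\bv=\bv'$ on $[0,T]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
In Proposition~\ref{prop:lin} the exponent $b$ is independent of $b'$. Hence the solution of \eqref{fix} lies in $Z_T$ for every $b<\frac12$. We may therefore apply \eqref{contr}, with the given $\alpha$ and $\beta$, to $\bv-\bv_\lin=\cN(\bv,\bv)$.
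\end{proof}

\begin{rmk}\label{rmk:KG}
In \cite{ET}, $n$ is compared with the solution $m\in Z_W^{s_2,b}(T)$ of the Klein--Gordon equation $m_{tt}-\Delta m+m=0$ with data $g,h,\ell$. This makes no difference. The function $m-n_\lin$ solves \eqref{lin} with zero data and forcing $-\chi_{[0,T]}m$. After extension, this forcing lies in $L^2_tH^{s_2}\subset Y_W^{s_2+\beta,b}$, because $\beta<1$. By Proposition~\ref{prop:lin}, $m-n_\lin\in C([0,T];H^{s_2+\beta}(U))$.
\end{rmk}

\section{Appendix}

\begin{lemma}\label{lem:calc}
If $\gamma>\frac12$ and $\phi:\R\to\R$ is $1$--Lipschitz, then
$$\int_\R\frac{1+|r|}{\la r^2+\phi(r)\ra^{2\gamma}}\,dr\le C_\gamma.$$
\end{lemma}

\begin{proof}
The interval $|r|\le1$ contributes at most $4$. On each half--line $\pm r\ge1$ the function $r^2+\phi(r)$ is strictly monotone, and its derivative has modulus at least $2|r|-1\ge\frac12(1+|r|)$ almost everywhere. Take this function as the variable of integration.
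\end{proof}

\begin{lemma}\label{lem:A2}
Let $A\subset\R$ consist of one or two points. Let $\omega:(0,\infty)\to(0,\infty)$ be continuous and piecewise of the form $C\lambda^p$ with $|p|\le\kappa<1$. Then for every interval $I\subset\R$, bounded or not,
$$
\int\omega(\dist(\tau,A))\,|\wh{\chi_I\phi}(\tau)|^2\,d\tau\le C_\kappa\int\omega(\dist(\tau,A))\,|\wh\phi(\tau)|^2\,d\tau .
$$
\end{lemma}

\begin{proof}
On the Fourier side, multiplication by $\chi_{t>t_0}$ is a linear combination of the identity and the Hilbert transform, conjugated by $e^{it_0\tau}$. So it suffices to bound the $A_2$ constant of $\omega(\lambda)$, where $\lambda=\dist(\tau,A)$.

Let $I'$ be a bounded interval and $\lambda_0=\sup_{I'}\lambda$. On $I'$ we have
$$\omega(\lambda)^{\pm1}\le(\lambda_0/\lambda)^\kappa\,\omega(\lambda_0)^{\pm1}.$$
It remains to see that the average of $(\lambda_0/\lambda)^\kappa$ over $I'$ is $\les1$. If $\lambda_0\ge2|I'|$, this holds because $\lambda\ge\lambda_0/2$ on $I'$. Otherwise it follows from $\int_{I'}\lambda^{-\kappa}d\tau\les|I'|^{1-\kappa}$.
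\end{proof}

\end{document}
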